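\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\title[Binary complexes of fixed length]{The relations among binary complexes\\ of fixed length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
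\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\tors}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\crefname{prop}{Proposition}{Propositions}
\crefname{cor}{Corollary}{Corollaries}

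\begin{document}

\begin{abstract}
For every exact category and every $k\ge2$, we identify the kernel of the map to $K_1$ from the group defined by Grayson's relations on binary acyclic complexes of length at most $k$. It is built from self-extensions of degree $\nu(k)$, where $\nu(k)=k-1$ for odd $k$ and $\nu(k)=2k-2$ for even $k$. This gives new presentations of all higher $K$-groups. As a consequence, Grayson's relations on cubes of side length $k$ present $K_n$ of every exact category of homological dimension at most $h$ if and only if $n+h\le\nu(k)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cN$ be an exact category. Grayson \cite{Gra12} presents $K_n(\cN)$ by $n$-fold binary acyclic complexes of arbitrary size, with relations coming from short exact sequences and from diagonal complexes. Complexes of length two suffice as generators \cite{KW20}; for $n=1$ these are the generators of Nenashev \cite{Nen98}. Kasprowski, K\"ock and Winges \cite[Theorem~2.4]{KKW20} proved that complexes of length at most $k\ge2$ present $K_1(\cN)$ once a further family of relations, the ladder relations, is imposed. K\"ock \cite{Koe26} has recently extended their theorem to all $K_n$. These results do not say what the ladder relations remove, or whether they are needed at all.

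We answer both questions. Without the ladder relations, one obtains the direct sum of $K_1(\cN)$ and one or two copies of a Grothendieck group of self-extensions of a single degree $\nu(k)$, see \cref{thm:splitting}. This allows us to replace the ladder relations, for every $\cN$ and every $n$, by the vanishing of one explicit family of complexes indexed by $\Ext$-classes, see \cref{thm:presentation}. We then find the exact range of homological dimensions in which no extra relation is needed, see \cref{thm:range}. For example, Grayson's relations on complexes of side length two present $K_1$ and $K_2$ of every ring, but not $K_3(\bQ)$. There is no $k$ for which they present $K_1$ of every exact category.

The proof of the splitting occupies \cref{sec:proof}. Unlike the arguments of \cite{KKW20}, it uses the localisation theorem. Its main step computes the quotient of the derived category of all binary complexes of length at most $k$ by the acyclic ones, see \cref{prop:universal}. For $k=2$ and over a field, such a quotient was studied by Burban and Kalck \cite{BK12} in connection with the nodal cubic curve, and their picture suggested our approach. We combine this computation with a localisation sequence for tensor algebras that goes back to Waldhausen \cite{Wal78}, see also \cite[Section~4]{LT23}, and with an argument of Davis, Khan and Ranicki \cite{DKR11}. Binary complexes of unbounded length in stable $\infty$-categories were treated in \cite{KW19}.

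\section{Background and Statement of Main Theorems}

A \emph{binary complex} $\bP$ in $\cN$ is a graded object $P_*$ with two differentials $d^+$ and $d^-$. For $s\in\{+,-\}$ we write $\bP^s$ for the complex $(P_*,d^s)$. A complex is \emph{acyclic} if it is spliced together from short exact sequences of $\cN$. We call $\bP$ \emph{acyclic} if both $\bP^s$ are, and \emph{diagonal} if $d^+=d^-$. Let $C_k\cN$ and $B_k\cN$ be the exact categories of complexes and of binary complexes supported on $[0,k]$, and let $C^q_k\cN$ and $B^q_k\cN$ be the subcategories of acyclic objects. The value $k=\infty$ refers to the union over all finite $k$. The diagonal functor $\Delta\colon C_k^q\cN\to B_k^q\cN$ is split by $\bP\mapsto\bP^+$. These constructions can be iterated, and up to equivalence the order of iteration does not matter.

\begin{definition}
For $\bk=(k_1,\dots,k_n)$, let $K_n^{\bk}(\cN)$ be the quotient of the group $K_0(B^q_{k_1}\cdots B^q_{k_n}\cN)$ by the classes of those objects which are diagonal in some direction. For $i\ge0$, put
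\[K_i(\Omega_k\cN):=\coker\big(\Delta\colon K_i(C_k^q\cN)\to K_i(B_k^q\cN)\big).\]
In particular, $K_0(\Omega_k\cN)=K_1^k(\cN)$.
\end{definition}

By \cite[Corollary~7.2]{Gra12} and \cite[Proposition~1.4]{HKT17}, the group $K_n^{(\infty,\dots,\infty)}(\cN)$ is naturally isomorphic to Quillen's $K_n(\cN)$, and we identify the two. It follows that $K_i(\Omega_\infty\cN)\cong K_{i+1}(\cN)$.

Let $\cN^\natural$ be the idempotent completion of $\cN$, and let $\cC=\cD^b(\cN^\natural)$ be its bounded derived $\infty$-category. For $X,Y\in\cN$ and $j\ge1$, the Yoneda group $\Ext^j(X,Y)$ is the group of homotopy classes of maps $X\to Y[j]$ in $\cC$. An acyclic complex $\bA$ supported on $[0,j+1]$ has a class $\cl(\bA)\in\Ext^j(A_0,A_{j+1})$, given by
\[A_0\xleftarrow{\ \simeq\ }(A_{j+1}\to\dots\to A_1)\longrightarrow A_{j+1}[j],\]
and every element of $\Ext^j$ arises in this way. We say that $\cN$ has \emph{homological dimension at most $h$} if $\Ext^j$ vanishes for all $j>h$. For $h=0$ this covers the finitely generated projective modules over any ring.

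\begin{definition}
For $\nu\ge1$, let $\End(\cC;\nu)$ be the stable $\infty$-category of pairs $(X,\xi)$ with $X\in\cC$ and $\xi\colon X\to X[\nu]$. Define $E_i^\nu(\cN)$ as the cokernel of the map $K_i(\cC)\to K_i(\End(\cC;\nu))$ induced by $X\mapsto(X,0)$. For $2\le k<\infty$, put
\[(\nu(k),c(k)):=\begin{cases}(k-1,\,2)&\text{if $k$ is odd,}\\(2k-2,\,1)&\text{if $k$ is even.}\end{cases}\]
\end{definition}

The group $E_0^\nu(\cN)$ is generated by the classes $[V,\xi]$ with $V\in\cN$ and $\xi\in\Ext^\nu(V,V)$, see \cref{lem:generators}.

\begin{theorem}\label{thm:splitting}
Let $2\le k<\infty$ and $i\ge0$. There is a natural homomorphism $\theta$ which, together with the canonical map, gives an isomorphism
\[(\mathrm{can},\theta)\colon K_i(\Omega_k\cN)\xrightarrow{\ \cong\ }K_i(\Omega_\infty\cN)\oplus E_i^{\nu(k)}(\cN)^{c(k)}\]
for every exact category $\cN$. In particular, $K_1^k(\cN)\cong K_1(\cN)\oplus E_0^{\nu(k)}(\cN)^{c(k)}$.
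\end{theorem}

We next describe the complexes which generate the second summand for $i=0$. Write $D_j(V)$ for the complex $V\xrightarrow{\id}V$ in degrees $j$ and $j-1$.

\begin{definition}\label{def:pair}
A \emph{$k$-pair} on an object $V$ consists of $\bA,\bA'\in C_k^q\cN$ such that $A_0=A_k=A_0'=A_k'=V$. Given a $k$-pair, form the complex
\[(P_*,d)=\bA\oplus\bA'\oplus D_1(V)\oplus\dots\oplus D_k(V),\]
and denote the two copies of $V$ in $D_j(V)$ by $x_j$ and $y_{j-1}$, according to their degrees. Let $\tau$ be the following automorphism of the graded object $P_*$.
\begin{enumerate}[(a)]
\item $\tau_k$ is the cyclic permutation $x_k\to A_k\to A'_k\to x_k$.
\item $\tau_0$ is the cyclic permutation $y_0\to A_0\to A_0'\to y_0$.
\item For $0<j<k$, the map $\tau_j$ is the identity on $A_j\oplus A_j'$. It sends $x_j$ to $y_j$ by $\id$, and $y_j$ to $x_j$ by $-\id$.
\end{enumerate}
We set $\bP(\bA,\bA'):=(P_*,d,\tau d\tau^{-1})\in B_k^q\cN$.
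\end{definition}

\begin{theorem}\label{thm:presentation}
Let $n\ge1$ and $\bk\in[2,\infty)^n$. For every exact category $\cN$, the group $K_n(\cN)$ is the quotient of $K_n^{\bk}(\cN)$ by the relations
\[\bP(\bA,\bA')=0.\]
Here $1\le j\le n$, and $(\bA,\bA')$ is a $k_j$-pair in direction $j$, that is, a $k_j$-pair in the category obtained from $B^q_{k_1}\cdots B^q_{k_n}\cN$ by omitting $B^q_{k_j}$. The class of $\bP(\bA,\bA')$ depends only on $j$, $V$, $\cl(\bA)$ and $\cl(\bA')$.
\end{theorem}

\begin{theorem}\label{thm:range}
Let $n\ge1$, $h\ge0$ and $\bk\in[2,\infty)^n$. The canonical map
\[K_n^{\bk}(\cN)\to K_n(\cN)\]
is an isomorphism for every exact category $\cN$ of homological dimension at most $h$ if and only if $n+h\le\nu(k_j)$ for all $j$.
\end{theorem}

The bound is not monotone in the length: $\nu(k)=2,2,6,4,10$ for $k=2,\dots,6$. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:ladder} and~\ref{sec:range}, respectively.

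\section{Proof of the splitting theorem}\label{sec:proof}

Fix $2\le k<\infty$. We first reduce to idempotent complete categories; compare \cite[Section~6]{Gra12}.

\begin{lemma}\label{lem:idempotent}
The category $B^q_k\cN^\natural$ is the idempotent completion of $B^q_k\cN$, and $K_i(\Omega_k\cN)\to K_i(\Omega_k\cN^\natural)$ is an isomorphism for all $i\ge0$.
\end{lemma}

\begin{proof}
The category $B^q_k\cN^\natural$ is idempotent complete and contains $B^q_k\cN$ as an extension-closed subcategory. Let $\bP\in B^q_k\cN^\natural$, and let $J^s_j$ be the cycles of $\bP^s$ in degree $j$. Then $[J_j^+]=[J_j^-]$ in $K_0(\cN^\natural)$. An object of $\cN^\natural$ whose class comes from $K_0(\cN)$ lies in $\cN$ after adding an object of $\cN$ \cite[II.7.2]{Wei13}. So there are objects $X_j$ such that both $J^+_j\oplus X_j$ and $J^-_j\oplus X_j$ lie in $\cN$. The sum of $\bP$ and the diagonal complexes $\Delta D_{j+1}(X_j)$, $0\le j<k$, then lies in $B^q_k\cN$.

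This proves the first claim, and surjectivity for $i=0$. By cofinality, the map $K_i(B_k^q\cN)\to K_i(B_k^q\cN^\natural)$ is injective for $i=0$ and bijective for $i>0$. The map in the statement is a retract of this one.
\end{proof}

For the rest of this section, $\cN$ is idempotent complete. We take homology in the abelian category provided by the Gabriel--Quillen embedding. A morphism of $\cN$ which becomes an epimorphism there is an admissible epimorphism \cite[Theorem~A.1]{Bue10}. Hence a bounded complex is acyclic if and only if its homology vanishes.

The exact functor $B_k\cN\to\cN$, $W\mapsto W_i$, has an exact left adjoint $F_i$. In degree $j\le i$, the binary complex $F_i(X)$ has one copy of $X$ for each alternating word of length $i-j$ in the letters $d^+,d^-$, and the differentials act by concatenation. The adjunction passes to derived categories. Writing $\hom$ for mapping complexes, we get
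\begin{equation}\label{eq:free}
\hom(F_i(X),W)\simeq\hom(X,W_i).
\end{equation}

\begin{lemma}\label{lem:cover}
Let $W\in B_k\cN$ be such that $d_1^+$ and $d_1^-$ are admissible epimorphisms. Then there is an admissible epimorphism $A\twoheadrightarrow W$ with $A\in B_k^q\cN$.
\end{lemma}

\begin{proof}
We start with degree $0$. Let $N_0$ be the pullback of $d_1^+$ and $d_1^-$, with projections $u^\pm\colon N_0\twoheadrightarrow W_1$. Let $N_1$ be the pullback of $u^+$ and $u^-$, with projections $\delta^\pm\colon N_1\twoheadrightarrow N_0$. Put $f_0=d_1^+u^+=d_1^-u^-$ and $f_1=u^+\delta^+=u^-\delta^-$. Then $f_0\delta^s=d_1^sf_1$, and $f_1$ vanishes on $J^s:=\ker\delta^s$. Let $A^{(0)}$ be the binary acyclic complex
\[J^+\oplus J^-\rightrightarrows N_1\oplus N_1\rightrightarrows N_0\oplus N_0\]
in degrees $2,1,0$, where $d_1^s=\delta^s\oplus\delta^{-s}$, and $d_2^s$ includes $J^s$ into the first and $J^{-s}$ into the second summand. Taking $f_0$ and $f_1$ on the first summands and zero elsewhere defines a morphism $f\colon A^{(0)}\to W$. It is an admissible epimorphism in degree $0$.

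Now let $1\le i\le k$. For any $X$, let $p_s\colon X\to F_i(X)_0$ be the summand indexed by the word whose last applied letter is $d^{-s}$. Then $F_i(X)^s$ is the direct sum of this summand and an acyclic complex. Since $fd^s\colon A^{(0)}_1\to W_0$ is an admissible epimorphism, two pullbacks produce an admissible epimorphism $X\twoheadrightarrow W_i$ and morphisms $m_\pm\colon X\to A^{(0)}_1$ such that the induced map $g\colon F_i(X)\to W$ satisfies $gp_s=fd^sm_s$ for both $s$.

Form $A^{(i)}$ from $A^{(0)}\oplus F_i(X)$ by adding two copies of $X$ in degree $1$, with inclusions $e_+$ and $e_-$, and one copy in degree $2$, with inclusion $z$. Extend the differentials by
\[d^se_s=p_s,\qquad d^{-s}e_s=d^{-s}m_s,\qquad d^sz=e_{-s}-m_{-s}.\]
Both square to zero. In the quotient $A^{(i)}/A^{(0)}$ we have $d^se_s=p_s$ and $d^sz=e_{-s}$, so this quotient is acyclic. Hence $A^{(i)}$ is acyclic. The map $(f,g)$ extends to $A^{(i)}\to W$ by $e_s\mapsto fm_s$ and $z\mapsto0$, and the extension is an admissible epimorphism in degree $i$. Take $A=\bigoplus_{i=0}^kA^{(i)}$.
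\end{proof}

Every $W\in B_k\cN$ admits an admissible monomorphism into a binary complex $\widehat W$ satisfying the hypothesis of \cref{lem:cover}: replace $W_1$ by $W_1\oplus W_0$, and let both differentials be the identity on the new summand. Taking total complexes with respect to $d^+$ and $d^-$ defines an exact functor
\[U\colon\cD^b(B_k\cN)\to\cC\times\cC.\]
We write $W^{(m)}\in B_k\cN$ for the term in degree $m$ of a complex $W$ of binary complexes.

\begin{lemma}\label{lem:step}
Let $W$ be a complex in $B_k\cN$ concentrated in degrees $[m,m']$, where $m<m'$, and suppose that $H_m(UW)=0$. Then there is a cofibre sequence $A[m]\to W\to W'$ in $\cD^b(B_k\cN)$ with $A\in B_k^q\cN$ and $W'$ concentrated in $[m+1,m']$.
\end{lemma}

\begin{proof}
Pushing out $W^{(m+1)}\to W^{(m)}$ along the embedding of $W^{(m+1)}$ just described changes $W$ by a quasi-isomorphism. So we may assume that both maps $d_1^s$ of $W^{(m+1)}$ are epimorphisms. Then the image of $W^{(m+1)}_0\to W^{(m)}_0$ is contained in the image of $d_1^s\colon W_1^{(m)}\to W_0^{(m)}$. As $H_m(UW)=0$, the latter map is an epimorphism. Choose $A\twoheadrightarrow W^{(m)}$ by \cref{lem:cover}. The cone of $A[m]\to W$ ends in the admissible epimorphism $W^{(m+1)}\oplus A\to W^{(m)}$, which we replace by its kernel.
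\end{proof}

\begin{prop}\label{prop:kernel}
The functor $\cD^b(B_k^q\cN)\to\cD^b(B_k\cN)$ is fully faithful, and its essential image is the kernel of $U$.
\end{prop}

\begin{proof}
We use Keller's criterion \cite[Theorem~12.1]{Kel96} and its dual. An extension-closed inclusion $\cE'\subseteq\cE$ of idempotent complete exact categories is fully faithful on bounded derived categories if every admissible monomorphism $X'\rightarrowtail X$ with $X'\in\cE'$ can be composed with some $X\to X''$ to give an admissible monomorphism of $\cE'$.

Let $\cE'\subseteq B_k\cN$ consist of the objects for which $d_1^\pm$ are admissible epimorphisms. It is closed under extensions and admissible quotients. So the embeddings $W\rightarrowtail\widehat W$ verify the criterion for $\cE'\subseteq B_k\cN$. Next, let $W\twoheadrightarrow A'$ be an admissible epimorphism of $\cE'$ with $A'$ acyclic, and choose $A\twoheadrightarrow W$ by \cref{lem:cover}. The kernel of $A\twoheadrightarrow A'$ is acyclic by the long exact homology sequence. This verifies the dual criterion for $B^q_k\cN\subseteq\cE'$.

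The essential image is contained in $\ker U$. Conversely, \cref{lem:step} reduces an object of $\ker U$, modulo the essential image, to one concentrated in a single degree. Such an object is a shift of an acyclic binary complex.
\end{proof}

From now on we work with small, idempotent complete, $\bZ$-linear stable $\infty$-categories, or equivalently with dg categories up to Morita equivalence. The derived categories above are of this kind \cite[Theorem~2.8]{BS01}. We call $F\colon\cX\to\cY$ a \emph{quotient functor} if it identifies $\cY$ with the idempotent completion of the Verdier quotient $\cX/\ker F$. We use the following standard facts.
\begin{enumerate}[(Q1)]
\item A composite of quotient functors $F$ and $G$ is a quotient functor. (For $Y\in\ker G$, the object $Y\oplus Y[1]$ lies in the essential image of $F$, so $F(\ker GF)$ generates $\ker G$.)
\item If $F$ is a quotient functor, then so is $F\otimes_\bZ\cC$ \cite[Proposition~1.6.3]{Dri04}.
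\item If $F$ is a quotient functor, then $\bK(\ker F)\to\bK(\cX)\to\bK(\cY)$ is a fibre sequence. Here $\bK$ is non-connective $K$-theory. For an idempotent complete exact category $\cE$, we write $\bK(\cE)=\bK(\cD^b\cE)$; its homotopy groups in degrees $\ge0$ are Quillen's $K$-groups. See \cite{Sch06,BGT13}.
\end{enumerate}

\begin{definition}\label{def:kronecker}
Let $I$ be a finite set with an involution $\sigma$, and let $e\ge1$. Define $M\colon\cC^I\to\cC^I$ by $(MY)_s=Y_{\sigma s}[e]$.
\begin{enumerate}[(a)]
\item $\Kr(\cC)$ is the stable $\infty$-category of quadruples $(X,Y,a,b)$ with $X,Y\in\cC^I$, $a\colon X\to Y$ and $b\colon X\to MY$. We abbreviate $\Kr(\Perf(\bZ))$ to $\Kr(\bZ)$.
\item $\End(\cC^I;M)\subseteq\Kr(\cC)$ is the kernel of the functor $\cofib(a)$. Setting $\xi=ba^{-1}$ identifies it with the category of pairs $(Y,\xi\colon Y\to MY)$.
\item $T=\bigoplus_{j\ge0}\bZ^It^j$ is the dg ring with zero differential in which $t$ has homological degree $e$ and $t1_s=1_{\sigma s}t$, where the $1_s\in\bZ^I$ are the standard idempotents. Let $\rho\colon\Perf(T)\to\Perf(\bZ)^I$ be base change along $t\mapsto0$.
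\item With tensor products over $\bZ^I$, we have $MY\otimes T=Y\otimes tT$. Define
\[\Xi\colon\Kr(\bZ)\to\Perf(T),\qquad(X,Y,a,b)\mapsto\cofib(a+tb\colon X\otimes T\to Y\otimes T).\]
\end{enumerate}
\end{definition}

Note that $\rho\,\Xi=\cofib(a)$. The functor $\rho$ preserves the lowest non-zero homology group, so it has trivial kernel. The next lemma is a form of Waldhausen's localisation sequence for tensor algebras.

\begin{lemma}\label{lem:kronecker}
The functor $\Xi$ is a quotient functor.
\end{lemma}

\begin{proof}
Let $S=(0,\bZ^I,0,0)$, so that $\Xi S=T$. Let $\cA$ be the thick subcategory generated by the objects $O_s=(\bZ1_s,\bZ1_s,\id,0)$. Then $\Xi\cA=0$, and $S$ generates $\Kr(\bZ)/\cA$ up to summands. It therefore suffices to show that $\Xi$ induces an equivalence on the endomorphisms of $S$ in this quotient.

For $V=(X,Y,a,b)$, the complex $\hom(S,V)$ is $\bigoplus_sY_s$, and $\hom(O_s,V)$ is the fibre of $b_s$. Let $V_m$ be given by
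\[X=\bigoplus_{1\le j\le m}M^j\bZ^I,\qquad Y=\bigoplus_{0\le j\le m}M^j\bZ^I,\]
where $a$ and $b$ are the evident inclusions. Then $V_0=S$ and $V_m/V_{m-1}\in\cA$. In the colimit $V_\infty=(X_\infty,Y_\infty,a,b)$, the map $b$ is an isomorphism, so $V_\infty$ is right orthogonal to $\cA$. Hence the endomorphism complex of $S$ in the quotient is $\colim_m\hom(S,V_m)=Y_\infty$, and the map in question is the canonical map $Y_\infty\to\Xi V_\infty\simeq\Xi S$. This is an equivalence because
\[(\mathrm{incl},\,a+tb)\colon Y_\infty\oplus(X_\infty\otimes T)\to Y_\infty\otimes T\]
is triangular with respect to the powers of $t$, with diagonal entries $\id$ and $b$.
\end{proof}

For the rest of this section, let $I=\{+,-\}$ and $e=k-1$. Let $\sigma s=s$ if $k$ is odd, and $\sigma s=-s$ if $k$ is even.

\begin{definition}\label{def:Phi}
For $W\in B_k\cN$, let $w^s\colon W_k\to W_0$ be the alternating composite
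\[w^s=\cdots d_{k-2}^{-s}\,d_{k-1}^s\,d_k^{-s}.\]
Define $\Phi W=(X,Y,a,b)\in\Kr(\cC)$ as follows. The complex $X_s$ is $W_k\to\dots\to W_1$ with differential $d^s$, placed in degrees $[0,k-1]$, and $Y_s=W_0$. The chain map $a_s$ is $d_1^s$ in degree $0$, and the chain map $b_s$ is $w^s$ in degree $k-1$. Totalisation extends $\Phi$ to an exact functor $\cD^b(B_k\cN)\to\Kr(\cC)$.
\end{definition}

We have $\cofib(a)\circ\Phi\simeq U$. If $W$ is acyclic, then $\Phi W\in\End(\cC^I;M)$ is given by
\begin{equation}\label{eq:xi}
Y_s=W_0,\qquad\xi_s=w^s\circ\cl(W^s).
\end{equation}
Let $\cP$ be the category of finitely generated free abelian groups.

\begin{prop}\label{prop:universal}
The functor $\Xi\Phi\colon\cD^b(B_k\cP)\to\Perf(T)$ is a quotient functor.
\end{prop}

\begin{proof}
Since $\rho$ has trivial kernel, $\ker\Xi\Phi=\ker U$. Let $\cQ$ be the Verdier quotient by this kernel, and let $S_i$ be $\bZ$ concentrated in degree $i$. The complexes $\Delta D_i(\bZ)$ show that $S_i\simeq S_{i-1}[1]$ in $\cQ$. So $S:=S_0=F_0(\bZ)$ generates $\cQ$, and $\Xi\Phi S=T$. For $W\in\cQ$, let $\cF(W)$ be the fibre of
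\[\hom_\cQ(S,W)\to\hom_T(T,\Xi\Phi W)=\Xi\Phi W.\]
This is an exact functor of $W$, and we have to prove that $\cF(S)=0$. We call a complex $r$-connective if its homology vanishes below degree $r$.

\emph{Step 1: connectivity.} Suppose that $UW$ is $r$-connective. By \cref{lem:step}, there is a map $W\to W'$ with fibre in $\ker U$ such that $W'$ is concentrated in degrees $\ge r$. Hence, in $\cQ$, the object $W$ is an iterated extension of objects $S[j]$ with $j\ge r$. In particular, if $\cF(S)$ is $c$-connective, then $\cF(W)$ is $(c+r)$-connective.

The homology of $\hom_\cQ(S,S)$ is the colimit of the homology of $\hom(S,W)$ over all maps $S\to W$ with fibre in $\ker U$. By what we just said, each such $W$ maps to another one, $W'$, which is concentrated in degrees $\ge0$. By \eqref{eq:free}, $\hom(S,W')$ is $0$-connective. So $\hom_\cQ(S,S)$ is $0$-connective, and $\cF(S)$ is $(-1)$-connective.

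\emph{Step 2: two objects on which $\cF$ vanishes.} Let $Z_i(s)$ be the binary complex with a copy of $\bZ$ in each degree of $[i,k]$ and the following differentials for $i<j\le k$:
\[(d_j^s,d_j^{-s})=(0,1)\ \text{ if $j-i$ is odd},\qquad(d_j^s,d_j^{-s})=(1,0)\ \text{ if $j-i$ is even}.\]
Put $Z(s)=Z_0(s)$. Gluing $Z_i(+)$ and $Z_i(-)$ along degree $i$ gives the value $\check F_i$ at $\bZ$ of the exact right adjoint of $W\mapsto W_i$. Thus $\hom(W,\check F_i)\simeq\Hom(W_i,\bZ)$ for $W\in B_k\cP$. We have $\check F_i/Z_i(s)\cong Z_{i+1}(s)$, and so we obtain a resolution
\[0\to Z(s)\to\check F_0\to\check F_1\to\dots\to\check F_k\to0.\]
The map $\check F_i\to\check F_{i+1}$ represents precomposition with $d^s_{i+1}$. Consequently, $\hom(W,Z(s))$ is the $\bZ$-dual of the complex $W^s$. By \cref{prop:kernel}, $Z(s)$ is right orthogonal to $\ker U$. Therefore $\hom_\cQ(S,Z(s))\simeq\hom(S,Z(s))\simeq\bZ$, generated by the inclusion.

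For $W\in B_k\cP$, the module $\Xi\Phi W$ is, up to signs, $(W^+\oplus W^-)\otimes T$ with an additional differential $w^st$ from degree $k$ of $W^s$ to degree $0$ of $W^{\sigma s}$. The graded group $Z(s)^+\oplus Z(s)^-$ has exactly two basis elements which do not belong to an acyclic summand $D_j(\bZ)$. One is in degree $0$ of $Z(s)^s$, and the other is in degree $k$ of $Z(s)^{\sigma s}$. On $Z(s)$ we have $w^{\sigma s}=1$ and $w^{-\sigma s}=0$. Hence
\[\Xi\Phi Z(s)\simeq\cofib\big(t\colon1_{\sigma s}T[k-1]\to1_sT\big)\simeq\bZ.\]
The inclusion $S\to Z(s)$ maps to the sum of the two basis elements in degree $0$. One of them generates the homology and the other is a boundary. So $\cF(Z(s))=0$.

\emph{Step 3: conclusion.} Let $V$ be the cokernel of the diagonal inclusion $S\rightarrowtail Z(+)\oplus Z(-)$. By the description in Step~2, the homology of $UV$ is concentrated in degree $k$, and $\cF(S)\simeq\cF(V)[-1]$. If $\cF(S)$ is $c$-connective, then Step~1 shows that it is $(c+k-1)$-connective. As $k\ge2$ and $\cF(S)$ is $(-1)$-connective, it follows that $\cF(S)=0$.
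\end{proof}

\begin{cor}\label{cor:square}
The following square is cartesian:
\[\begin{tikzcd}
\bK(B^q_k\cN)\ar[r]\ar[d,"\Phi"']&\bK(B_k\cN)\ar[d,"\Phi"]\\
\bK(\End(\cC^I;M))\ar[r]&\bK(\Kr(\cC)).
\end{tikzcd}\]
\end{cor}

\begin{proof}
Tensoring binary complexes of free abelian groups with objects of $\cN$ induces a functor
\[\cD^b(B_k\cP)\otimes_\bZ\cC\to\cD^b(B_k\cN).\]
By \eqref{eq:free}, it is fully faithful on the generators $F_i(\bZ)\otimes X$. Their images $F_i(X)$ generate the target, so it is an equivalence. The same argument, applied to the left adjoints of the evaluations at $X$ and $Y$, gives $\Kr(\bZ)\otimes_\bZ\cC\simeq\Kr(\cC)$. The formulas in \cref{def:Phi} commute with tensoring, so these equivalences identify $\Phi\otimes\cC$ with $\Phi$.

Let $\cL$ be the idempotent completion of the quotient of $\Perf(T)\otimes_\bZ\cC$ by the kernel of $\rho\otimes\cC$. By \cref{lem:kronecker}, \cref{prop:universal}, (Q1) and (Q2), both $\Kr(\cC)\to\cL$ and its composite with $\Phi$ are quotient functors. Their kernels are $\ker(\cofib(a))=\End(\cC^I;M)$ and $\ker U\simeq\cD^b(B_k^q\cN)$, respectively. By (Q3), the square induces an equivalence on horizontal cofibres.
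\end{proof}

Let $\bE$ be the cofibre of the map $\bK(\cC^I)\to\bK(\End(\cC^I;M))$ induced by the zero section $Y\mapsto(Y,0)$. For even $k$, the next lemma adapts the comparison of Nil groups in \cite{DKR11}.

\begin{lemma}\label{lem:parity}
For $i\ge0$, we have $\pi_i\bE\cong E_i^{\nu(k)}(\cN)^{c(k)}$. The isomorphism is induced by the two functors $(Y,\xi)\mapsto(Y_s,\xi_s)$ if $k$ is odd, and by $\Pi(Y,\xi)=(Y_+,\xi_-[e]\circ\xi_+)$ if $k$ is even.
\end{lemma}

\begin{proof}
For odd $k$ we have $\End(\cC^I;M)=\End(\cC;k-1)^2$. Let $k$ be even. The functor $\Pi$ has a section $\iota$, which sends $(X,\zeta)$ to the object with $Y_+=X$, $Y_-=X[-e]$, $\xi_+=\id$ and $\xi_-=\zeta[-e]$. The pair $(\id,\xi_+[-e])$ is a natural map $\iota\Pi(Y,\xi)\to(Y,\xi)$. Its cofibre lies in the subcategory $\{Y_+=0\}\simeq\cC$. By additivity, $\Pi$ and this cofibre induce an equivalence
\[\bK(\End(\cC^I;M))\simeq\bK(\End(\cC;2e))\oplus\bK(\cC).\]
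Under this equivalence, the zero section becomes $(Y_+,Y_-)\mapsto((Y_+,0),\,Y_-\oplus Y_+[1-e])$. The claim follows on passing to cofibres.
\end{proof}

\begin{proof}[Proof of \cref{thm:splitting}]
By \cref{lem:idempotent} and its colimit over $k$, we may assume that $\cN$ is idempotent complete. Let $\bF_k$ be the fibre of $U\colon\bK(B_k\cN)\to\bK(\cC^I)$. By additivity, the functors $Y$ and $\cofib(a)$ give an equivalence $\bK(\Kr(\cC))\simeq\bK(\cC^I)^2$. In the square of \cref{cor:square}, replace the two right-hand terms by the fibres of $U$ and $\cofib(a)$. This gives
\[\bK(B_k^q\cN)\simeq\bF_k\times_{\bK(\cC^I)}\bK(\End(\cC^I;M)).\]
The forgetful map $\bK(\End(\cC^I;M))\to\bK(\cC^I)$ is split by the zero section. Hence we obtain a natural equivalence
\begin{equation}\label{eq:split}
\bK(B_k^q\cN)\simeq\bF_k\times\bE,
\end{equation}
whose first component is the canonical map and whose second component is induced by $\Phi$.

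On diagonal complexes $w^s=0$, so $\Phi\Delta$ factors through the zero section. Thus the second component of \eqref{eq:split} is null on $\bK(C_k^q\cN)$. By additivity, $\bK(C_k^q\cN)$ is the fibre of $\bK(C_k\cN)\to\bK(\cC)$, and $\Delta\colon\bK(C_k\cN)\to\bK(B_k\cN)$ is an equivalence. So the cofibre of $\bK(C^q_k\cN)\to\bF_k$ is the desuspension of the cofibre of the diagonal $\bK(\cC)\to\bK(\cC)^2$, that is, $\Omega\bK(\cC)$. This identification is compatible with increasing $k$. Since $\Delta$ is split, we get isomorphisms
\[(\gamma_k,\theta_k)\colon K_i(\Omega_k\cN)\xrightarrow{\ \cong\ }K_{i+1}(\cN)\oplus E_i^{\nu(k)}(\cN)^{c(k)},\]
where $\gamma_{k+1}$ restricts to $\gamma_k$. On $B_k^q\cN\subseteq B_{k+1}^q\cN$, the composites $w^s$ of length $k+1$ vanish, so $\theta_{k+1}$ restricts to zero. The transition map from $k$ to $k+1$ is therefore $(x,y)\mapsto(x,0)$. In the colimit, $\gamma_k$ becomes identified with the canonical map to $K_i(\Omega_\infty\cN)$. Set $\theta=\theta_k$.
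\end{proof}

\section{The relation to the ladder presentation}\label{sec:ladder}

We now make the kernel of $K_1^k(\cN)\to K_1(\cN)$ explicit.

\begin{lemma}\label{lem:generators}
For $\nu\ge1$, the group $E_0^\nu(\cN)$ is generated by the classes $[V,\xi]$ with $V\in\cN$ and $\xi\in\Ext^\nu(V,V)$. In particular, it is zero if $\Ext^\nu$ vanishes.
\end{lemma}

\begin{proof}
Let $(X,\xi)\in\End(\cC;\nu)$. After shifting, $X$ is a complex in $\cN^\natural$ concentrated in degrees $[0,m]$. Suppose that $m>0$. Represent the composite $X_0\to X\to X[\nu]$ by chain maps $X_0\leftarrow X'\to X[\nu]$, where $X'$ is a finite resolution of $X_0$. Then $X_0'\to X_0$ is an admissible epimorphism, and $X_0'\to X[\nu]$ is zero because $\nu\ge1$. This gives a morphism $(X_0',0)\to(X,\xi)$. Its cofibre has the same class in $E_0^\nu(\cN)$ as $(X,\xi)$, and the underlying complex of the cofibre is equivalent to one concentrated in $[1,m]$. By induction we reach $m=0$. Finally, adding a suitable pair $(X'',0)$ moves the underlying object from $\cN^\natural$ into $\cN$.
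\end{proof}

For isomorphisms $\alpha,\beta\colon X\to Y$, let $\tors{\alpha}{\beta}$ be the binary complex in degrees $1$ and $0$ with differentials $\alpha$ and $\beta$. The proof of \cite[Lemma~3.3]{KKW20} establishes the following \emph{ladder relation}. If $\bP$ and $\bP'$ are binary acyclic complexes, and $\alpha\colon\bP^+\to\bP'^+$ and $\beta\colon\bP^-\to\bP'^-$ are isomorphisms, then
\begin{equation}\label{eq:ladder}
\bP'-\bP=\sum_j(-1)^j\tors{\alpha_j}{\beta_j}\qquad\text{in }K_1(\cN).
\end{equation}
The presentation in \cite{KKW20} imposes \eqref{eq:ladder} on $K_1^k(\cN)$ whenever all $\alpha_j$ and $\beta_j$ are involutions.

\begin{lemma}\label{lem:value}
Let $(\bA,\bA')$ be a $k$-pair on $V$, and put $u=\cl(\bA)$ and $v=\cl(\bA')$. Then $\bP(\bA,\bA')=0$ in $K_1(\cN)$, and
\[\theta\,\bP(\bA,\bA')=\begin{cases}([V,\pm u],[V,\pm v])&\text{if $k$ is odd,}\\ [V,\pm vu]&\text{if $k$ is even,}\end{cases}\]
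with signs which depend only on $k$.
\end{lemma}

\begin{proof}
Put $\bP=\bP(\bA,\bA')$. Comparing $\bP$ with the diagonal complex on $(P_*,d)$, relation \eqref{eq:ladder} gives $\bP=\sum_j(-1)^j\tors{\id}{\tau_j}$ in $K_1(\cN)$. Applied to complexes of length one, it also shows that $\beta\mapsto\tors{\id}{\beta}$ is a homomorphism on each automorphism group. Up to identity summands, each $\tau_j$ is the automorphism of $V^3$ given by a matrix in the perfect group $SL_3(\bZ)$. So all terms of the sum vanish.

To compute $\theta$ we use \eqref{eq:xi} and ignore signs. The class $\cl(\bP^+)$ has the components $u\colon A_0\to A_k$ and $v\colon A_0'\to A_k'$. Hence $\cl(\bP^-)=\tau_k\cl(\bP^+)\tau_0^{-1}$ has the components $u\colon A_0'\to A_k'$ and $v\colon y_0\to x_k$.

The map $d^-_k$ sends $A'_k$ into $A_{k-1}$ by the differential of $\bA$, and $d^+_k$ sends $A_k'$ into $A'_{k-1}$ by the differential of $\bA'$. As $\tau_{k-1}$ is the identity on these summands, $d^+d^-$ and $d^-d^+$ vanish on $A_k'$. So both $w^+$ and $w^-$ vanish on $A'_k$. Furthermore, the differentials restrict to isomorphisms
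\begin{gather*}
d^+\colon x_j\to y_{j-1}\quad(1\le j\le k),\\
d^-\colon A_k\to x_{k-1},\qquad d^-\colon y_j\to x_{j-1}\quad(1<j<k),\qquad d^-\colon y_1\to A_0.
\end{gather*}
For odd $k$, it follows that $w^+$ maps $A_k$ to $A_0$ and $w^-$ maps $x_k$ to $y_0$. The only non-zero components of $\xi_+$ and $\xi_-$ are then $u\colon A_0\to A_0$ and $v\colon y_0\to y_0$, respectively. For even $k$, the map $w^+$ sends $A_k$ to $y_0$, and $w^-$ sends $x_k$ to $A_0$. The only non-zero components are then $u\colon A_0\to y_0$ and $v\colon y_0\to A_0$. Now apply \cref{lem:parity}.
\end{proof}

\begin{proof}[Proof of \cref{thm:presentation}]
First let $n=1$. By \cref{thm:splitting} and \cref{lem:value}, the class of $\bP(\bA,\bA')$ lies in the kernel of $K_1^k(\cN)\to K_1(\cN)$ and depends only on $(V,u,v)$. It remains to see that the values in \cref{lem:value} generate $E_0^{\nu(k)}(\cN)^{c(k)}$. For odd $k$, take $u=0$ or $v=0$ and use \cref{lem:generators}. For even $k$, cutting a Yoneda extension in the middle writes any $\xi\in\Ext^{2k-2}(X,X)$ as $\pm vu$ with $u\in\Ext^{k-1}(X,X')$ and $v\in\Ext^{k-1}(X',X)$. Extend $u$ and $v$ by zero to $V=X\oplus X'$. Then $[V,\pm vu]=[X,\xi]$, and \cref{lem:generators} applies again.

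For general $n$, apply the case $n=1$ in direction $j$. It shows that the stated relations hold in $K_n(\cN)$ and depend only on the stated data. It also shows that replacing an entry of $\bk$ by $\infty$ induces a surjection. Let $G_j$ be the group obtained from $K_n^\bk(\cN)$ by replacing $k_1,\dots,k_j$ by $\infty$, so that $G_0=K_n^\bk(\cN)$ and $G_n=K_n(\cN)$. Put
\[\cM=(B^q_\infty)^{j-1}B^q_{k_{j+1}}\cdots B^q_{k_n}\cN.\]
Then $G_{j-1}$ and $G_j$ are the quotients of $K_1^{k_j}(\cM)$ and $K_1(\cM)$ by the images of the corresponding groups for the diagonal subcategories of $\cM$. Since $K_1^{k_j}\to K_1$ is onto for each of these subcategories, the kernel of $G_{j-1}\to G_j$ is generated by the $\bP(\bA,\bA')$ for $k_j$-pairs in $\cM$.

Let $\cR$ be the exact category of $k_j$-pairs in $\cN$; its morphisms are pairs of chain maps which agree on the four end terms. A $k_j$-pair in $\cM$ is an $(n-1)$-fold binary acyclic complex in $\cR$. The construction $\bP(-,-)$ is an exact functor, so it defines a homomorphism
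\[K_{n-1}^{(\infty,\dots,\infty,k_{j+1},\dots,k_n)}(\cR)\to G_{j-1}\]
whose image is that kernel. The source is a quotient of $K_{n-1}^{(k_1,\dots,k_{j-1},k_{j+1},\dots,k_n)}(\cR)$. Hence the kernel of $G_{j-1}\to G_j$ is generated by the images of the relations in direction $j$ listed in the theorem. Letting $j$ run from $1$ to $n$ completes the proof.
\end{proof}

\section{When Grayson's relations suffice}\label{sec:range}

\begin{lemma}\label{lem:dimension}
If $\cN$ has homological dimension at most $h$ and $2\le k<\infty$, then $B_k^q\cN$ has homological dimension at most $h+1$.
\end{lemma}

\begin{proof}
By \cref{lem:idempotent}, we may assume that $\cN$ is idempotent complete. By \cref{prop:kernel}, we may then compute $\Ext$ in $B_k\cN$. The functor $W\mapsto W^s$ has an exact left adjoint $F^s\colon C_k\cN\to B_k\cN$. Explicitly, $F^s(G)$ is the sum of $G$ and one copy of $G$ for each non-empty alternating word whose first applied letter is $d^{-s}$. Each copy is shifted down by the length of the word, and terms of negative degree are discarded. For $A\in B_k\cN$, the adjunctions give a sequence
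\[0\to\bigoplus_iF_i(A_i)\to F^+(A^+)\oplus F^-(A^-)\to A\to0.\]
It is exact: after filtering by the length of words, it becomes $A_*\to A_*\oplus A_*\to A_*$ in length zero and an isomorphism between the first two terms in each positive length.

If $A$ is acyclic, then $A^s$ is an iterated extension of complexes $D_i(X)$ with $1\le i\le k$, and $F^s(D_i(X))=F_i(X)$. By \eqref{eq:free}, $\Ext^j(-,W)$ vanishes on the first two terms of the sequence for $j>h$ and all $W\in B_k\cN$. So $\Ext^j(A,W)=0$ for $j>h+1$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $i\ge\nu\ge1$, and let $\cP_R$ be the category of finitely generated projective modules over $R=\bQ[x_1,\dots,x_{i-\nu}]$. Then $E_i^\nu(\cP_R)\ne0$.
\end{lemma}

\begin{proof}
Use \cref{def:kronecker} with $I$ a point, $e=\nu$ and $\cC=\Perf(R)$. Then $\Perf(T)\otimes_\bZ\cC=\Perf(R[t])$, where $t$ has degree $\nu$, and base change along $R[t]\to R$ has trivial kernel. So \cref{lem:kronecker}, (Q2) and (Q3) give a fibre sequence
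\[\bK(\End(\cC;\nu))\to\bK(\Kr(\cC))\to\bK(R[t]).\]
Replacing the last two terms by the fibres of their maps to $\bK(R)$, as in the proof of \cref{thm:splitting}, shows that $E_i^\nu(\cP_R)$ is the relative group $K_{i+1}(R[t],(t))$.

Goodwillie's theorem \cite{Goo86} states that relative $K_{i+1}$ and relative $HC_i$ agree rationally for a map of simplicial rings, or equivalently of connective dg rings, which on $\pi_0$ is surjective with nilpotent kernel. This applies to $R[t]\to R$. The relative cyclic homology is graded by the number of factors $t$. In weight one, Connes' complex is the Hochschild complex of $R$ with coefficients in $Rt$. So $E_i^\nu(\cP_R)\otimes\bQ$ has the direct summand $HH_{i-\nu}(R/\bQ)\cong\Omega^{i-\nu}_{R/\bQ}\neq0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:range}]
Suppose that $n+h\le\nu(k_j)$ for all $j$. A relation of \cref{thm:presentation} in direction $j$ comes from the kernel of $K_1^{k_j}(\cM)\to K_1(\cM)$, where $\cM$ is a category of $(n-1)$-fold binary acyclic complexes in $\cN$ of bounded size. By \cref{lem:dimension}, $\cM$ has homological dimension at most $h+n-1<\nu(k_j)$. So this kernel is zero by \cref{thm:splitting} and \cref{lem:generators}. Hence all relations of \cref{thm:presentation} already hold in $K_n^\bk(\cN)$.

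Conversely, suppose that $m:=n+h>\nu(k_j)$ for some $j$. We may assume that $j=1$, and we write $k=k_1$ and $\nu=\nu(k)$. Let $R$ be as in \cref{lem:nonzero} for $i=m-1$, and put $\cN=(B_2^q)^h\cP_R$. This category has homological dimension at most $h$ by \cref{lem:dimension}. Let $\bl=(k_2,\dots,k_n,2,\dots,2)$ with $h$ entries $2$ appended, and consider the square
\[\begin{tikzcd}
K_m^{(k,\bl)}(\cP_R)\ar[r]\ar[d]&K_m^{(\infty,\bl)}(\cP_R)\ar[d]\\
K_m^{(k,\infty,\dots,\infty)}(\cP_R)\ar[r]&K_m^{(\infty,\infty,\dots,\infty)}(\cP_R).
\end{tikzcd}\]
The vertical maps are onto. By the naturality in \cref{thm:splitting}, the horizontal maps have compatible sections. So the kernel of the upper map surjects onto the kernel of the lower one. Grayson's theorem, applied in the last $m-1$ directions, identifies the lower map with
\[K_{m-1}(\Omega_k\cP_R)\to K_{m-1}(\Omega_\infty\cP_R).\]
Its kernel is $E^\nu_{m-1}(\cP_R)^{c(k)}$, which is non-zero by \cref{lem:nonzero}. Thus the upper map is not injective.

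As $\Delta$ is split in each of the last $h$ directions, the upper map is a retract of $K_n^\bk(\cN)\to K_n^{(\infty,k_2,\dots,k_n)}(\cN)$. The canonical map $K_n^\bk(\cN)\to K_n(\cN)$ factors through the latter map, so it is not injective either.
\end{proof}

For $n=3$, $h=0$ and $\bk=(2,2,2)$, the ring in this proof is $R=\bQ$, which gives the example mentioned in the introduction. For $K_1$, the bound is also attained by familiar geometric categories.

\begin{example}
Let $\cN$ be the category of vector bundles on a quasi-projective variety $X$ over a field, and let $\nu=\nu(k)$. Since $\Ext^j(V,V')=H^j(X,V^\vee\otimes V')$, \cref{thm:range} gives $K_1^k(\cN)\cong K_1(X)$ whenever $\dim X<\nu$.

In general, the trace $(V,\xi)\mapsto\tr(\xi)\in H^\nu(X,\cO_X)$ is additive on $\End(\cC;\nu)$. Indeed, represent a morphism $(V',\xi')\to(V,\xi)$ by a degreewise admissible monomorphism of bounded complexes of vector bundles. Then $\xi'$, $\xi$ and the given homotopy define a hypercohomology class of the subcomplex of $\mathcal{E}nd(V)$ which preserves $V'$, and on this subcomplex $\tr_V=\tr_{V'}+\tr_{V/V'}$. So the trace defines a homomorphism $E_0^\nu(\cN)\to H^\nu(X,\cO_X)$, which is onto because $\tr[\cO_X,\xi]=\xi$. By \cref{thm:splitting}, the kernel of $K_1^k(\cN)\to K_1(X)$ surjects onto $H^\nu(X,\cO_X)^{c(k)}$. This group is non-zero if, for instance, $X$ is an abelian variety of dimension $\nu(k)$.
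\end{example}

\end{document}
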